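\documentclass[reqno,centertags,12pt]{amsart}
\us­epackage{amsmath,amsthm,amssymb}

\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\fre}{{\mathfrak{e}}}
\newcommand{\inte}{\mathrm{int}}
\newcommand{\ol}{\overline}
\newcommand{\st}{\,|\,}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remarks}{Remarks}

\begin{document}

\title[Electrostatic Skeletons]{Electrostatic Skeletons of Convex Regions Bounded by Circular Arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}
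\keywords{Electrostatic skeleton, Green's function, circular polygon, zero counting measure}
\subjclass[2020]{31A25, 31A05, 30C15}

\begin{abstract}
We prove Saff's conjecture that every convex region bounded by finitely many circular arcs and line segments has an electrostatic skeleton. The sides may meet tangentially and their circles may cut through the region. If there are $n\ge2$ sides, the skeleton lives on at most $2n-3$ analytic arcs.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{s1}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\fre\subset\bbC$ be a compact set with connected complement and positive logarithmic capacity, $C(\fre)$. We write $\mu_\fre$ for its equilibrium measure and
\begin{equation}\label{1.1}
 G_\fre(z)=\int\log|z-x|\,d\mu_\fre(x)-\log C(\fre)
\end{equation}
for its Green's function (all the potential theory we use is in \cite{Ran,SaT}). Our subject is the probability measures, $\nu$, on $\fre$ that obey
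\begin{equation}\label{1.2}
 \int\log|z-x|\,d\nu(x)=\int\log|z-x|\,d\mu_\fre(x),\qquad z\notin\fre.
\end{equation}
Such a $\nu$ is called an \emph{electrostatic skeleton} of $\fre$ if its support has empty interior and connected complement. Thus a point mass at the center is a skeleton of a disk, and the equilibrium measure of the focal segment is a skeleton of a solid ellipse.

Measures obeying \eqref{1.2} arise from zeros of extremal polynomials. Building on Saff--Totik \cite{ST90}, Christiansen--Simon--Zinchenko proved

\begin{oldtheorem}[{\cite[Theorems 2.1 and 2.3]{CSZ}}]\label{TA}
Suppose that $\fre$ is also regular. Every weak limit point, $\nu$, of the normalized zero counting measures of the Chebyshev polynomials of $\fre$ obeys \eqref{1.2}. If $\nu$ vanishes near a point of $\partial\fre$, then near that point $\partial\fre$ consists of finitely many analytic curves crossing at equal angles.
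\end{oldtheorem}

Their idea is that the potential of $\nu$ continues $G_\fre$ harmonically into $\fre$, with negative values there. The local geometry can then be read off from the sectors cut out by the zero set of a harmonic function. So charge can only leave the boundary where the boundary is analytic.

One can ask, conversely, how far inside the charge can be pushed when $\partial\fre$ is made of the simplest analytic pieces. Saff raised this question in 2003 in connection with zeros of Bergman polynomials. His conjecture, as recorded in \cite{SS}, is that there is an electrostatic skeleton for every convex polygon and, more generally, for every convex region whose boundary consists of line segments or circular arcs.

Regular polygons were treated by Lundberg--Totik \cite{LT}. Eremenko--Lundberg--Ramachandran proved (also for simplices in higher dimensions)

\begin{oldtheorem}[\cite{ELR,LR}]\label{TB}
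Every triangle has a unique electrostatic skeleton.
\end{oldtheorem}

The most recent work is by Huang. He reflects $G_\fre$ in each side of a polygon and says that \emph{strict descent} holds if, wherever two of the reflections are equal, their gradients do not point the same way.

\begin{oldtheorem}[\cite{Hu}]\label{TC}
Convex kites and isosceles trapezoids have electrostatic skeletons. So does every convex $n$-gon for which strict descent holds, and the support then consists of at most $2n-3$ analytic curves.
\end{oldtheorem}

With curved sides, the only earlier examples we know of are regions bounded by two arcs; see \cite{LSS,MSS}. For the analogous problem with area measure in place of $\mu_\fre$, see Gustafsson \cite{Gu}.

In this paper, we prove the conjecture in its general form. By a \emph{convex circular polygon}, we mean a compact convex set with nonempty interior, other than a disk, whose boundary is a finite union of line segments and circular arcs. The maximal segments and arcs are its \emph{sides}, and their endpoints are its \emph{junctions}.

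\begin{theorem}\label{T1.1}
Every convex circular polygon, $\fre$, has an electrostatic skeleton, $\nu$. If $\fre$ has $n$ sides, $\nu$ can be chosen so that its support, $S$, is a graph without cycles made of at most $2n-3$ arcs, each analytic away from its ends. The leaves of $S$ are the junctions, and the rest of $S$ lies in $\fre^\inte$. The measure $\nu$ has no atoms and has a positive, real analytic density on each open arc.
\end{theorem}

\begin{remarks}
1. Nothing is assumed about the radii or the angles, and sides may be tangent at a junction. So the theorem covers stadia, polygons with rounded corners and all convex arc splines, along with ordinary convex polygons.

2. Convexity cannot simply be dropped. It is noted in \cite{ELR} that nonconvex polygons, and a certain circular triangle with concave sides, have no skeleton.

3. We make no claim about uniqueness; see Section \ref{s6}.
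\end{remarks}

In terms of polynomials, we get

\begin{corollary}\label{C1.2}
With $\fre$ and $S$ as in Theorem \ref{T1.1}, there are monic polynomials, $P_d$, of degree $d$ with all their zeros on $S$ so that $\norm{P_d}_\fre^{1/d}\to C(\fre)$, where $\norm{\cdot}_\fre$ is the sup norm on $\fre$.
\end{corollary}

Our proof, like that of Theorem \ref{TA}, involves a continuation into $\fre$. We build the continuation of $G_\fre$ first, sector by sector, and obtain $\nu$ as its Laplacian. Across a side lying on a line or circle, $\Gamma_j$, the continuation has to be $-g_j$, where $g_j$ is $G_\fre$ composed with reflection in $\Gamma_j$. For triangles, \cite{ELR} takes $\max_j(-g_j)$ on $\fre$. That fails as soon as some $\Gamma_j$ passes through $\fre^\inte$, because the maximum is then $0$ at interior points.

Instead, as in \cite{Hu} (and in the construction of the straight skeleton \cite{AAAG}), we let level arcs of the $g_j$ move inward from the boundary and drop those that shrink to a point. The danger is that two neighboring arcs become tangent with the same normal. Huang's hypothesis rules this out, but its analog for curved sides is false (Example \ref{E2.5}). We replace it by two facts. First, to each $\Gamma_j$ there belongs an explicit set, $U_j\subset\fre$, on which such tangencies can be controlled. Second, and this is the main point, a moving arc can never leave its $U_j$, because it is held there by its neighbors.

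Section \ref{s2} introduces the $U_j$ and Section \ref{s3} starts the continuation near $\partial\fre$. Section \ref{s4} proves that the arcs are confined, and Section \ref{s5} completes the proofs of Theorem \ref{T1.1} and Corollary \ref{C1.2}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Disks Inside Level Sets}\label{s2}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section, we compare the reflections of the Green's function in different sides. From now on, $\fre$ is a convex circular polygon, $G=G_\fre$ and $\mu=\mu_\fre$. Then $G$ is continuous on $\bbC$ and vanishes exactly on $\fre$, and the support of $\mu$ is $\partial\fre$. We put $G(\infty)=\infty$. We view gradients as complex numbers and write $z\cdot w=\Re(z\bar w)$. Two nonzero vectors are \emph{aligned} if one is a positive multiple of the other.

For $p\notin\fre$, define the weighted centroid familiar from the Gauss--Lucas theorem,
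\begin{equation}\label{2.1}
 m(p)=\frac1{\omega(p)}\int\frac{x\,d\mu(x)}{|p-x|^2},\qquad \omega(p)=\int\frac{d\mu(x)}{|p-x|^2}.
\end{equation}
By convexity, $m(p)\in\fre^\inte$, and by \eqref{1.1},
\begin{equation}\label{2.2}
 \nabla G(p)=\omega(p)\bigl(p-m(p)\bigr)\neq0.
\end{equation}

\begin{lemma}\label{L2.1}
Let $p\notin\fre$ and let $N$ lie on the open segment from $p$ to $m(p)$. Then there is $\delta>0$ so that
\begin{equation}\label{2.3}
 |w-N|\le|p-N|\ \Rightarrow\ G(w)\le G(p)-\delta|w-p|^2.
\end{equation}
\end{lemma}

\begin{proof}
Write $m=m(p)$. Since $\log y\le y-1$,
\begin{align*}
 2G(w)-2G(p)&\le\int\frac{|w-x|^2-|p-x|^2}{|p-x|^2}\,d\mu(x)\\
 &=\omega(p)\bigl[|w-p|^2-2(w-p)\cdot(m-p)\bigr].
\end{align*}
If $N=p+s(m-p)$ with $0<s<1$, the condition on $w$ says that $|w-p|^2\le2s(w-p)\cdot(m-p)$. So the bracket is at most $(1-s^{-1})|w-p|^2$.
\end{proof}

Let $\Gamma_1,\Gamma_2,\dots$ be the finitely many \emph{distinct} lines and circles that carry sides of $\fre$. Let $\sigma_j$ be reflection in $\Gamma_j$ and let
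\begin{equation}\label{2.4}
 g_j=G\circ\sigma_j.
\end{equation}
This function is continuous with values in $[0,\infty]$. Where $0<g_j<\infty$, it is harmonic with nonzero gradient.

If $\Gamma_j$ is a line, let $D_j$ be the closed half-plane that it bounds and that contains $\fre$, and let $U_j=\fre$. If $\Gamma_j$ is a circle with center $c_j$ and radius $R_j$, let $D_j$ be its closed disk and define
\begin{align}
 \varphi_j(z,x)&=|z-x|^2+R_j^2-|x-c_j|^2\notag\\
 &=R_j^2+|z-c_j|^2-2(z-c_j)\cdot(x-c_j),\label{2.5}\\
 U_j&=\{z\in\fre\st\varphi_j(z,x)\ge0\text{ for all }x\in\fre\}.\label{2.6}
\end{align}
Each $U_j$ is compact. The next lemma gives its geometric meaning: the perpendicular bisector of $z$ and $\sigma_j(z)$ misses $\fre^\inte$.

\begin{lemma}\label{L2.2}
Let $z\in U_j\cap\fre^\inte$, with $z\ne c_j$ if $\Gamma_j$ is a circle, and let $p_j=\sigma_j(z)$. Then $p_j\ne z$ and $\fre$ lies in the half-plane
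\[
 H_j=\{x\st|x-z|\le|x-p_j|\}.
\]
In particular, $0<g_j(z)<\infty$. The open segment from $p_j$ to $m(p_j)$ crosses $\partial H_j$ at a point $N_j$, and $-\nabla g_j(z)$ is aligned with $N_j-z$. If $\Gamma_j$ is a circle, then $\partial H_j=\{x\st\varphi_j(z,x)=0\}$.
\end{lemma}

\begin{proof}
For a line, $H_j=D_j$. For a circle, $x\mapsto\varphi_j(z,x)$ is a nonconstant affine function that is nonnegative on $\fre$. So it is positive at the interior point $x=z$, that is, $|z-c_j|<R_j$. Direct calculation gives
\[
 |x-p_j|^2-|x-z|^2=\Bigl(\frac{R_j^2}{|z-c_j|^2}-1\Bigr)\varphi_j(z,x),
\]
which proves the claims about $H_j$.

Since $p_j\notin H_j$ and $m(p_j)\in H_j^\inte$, the point $N_j$ exists. By \eqref{2.2}, $\nabla G(p_j)$ is aligned with $p_j-N_j$. The derivative of $\sigma_j$ at $z$ is a positive multiple of the linear part of reflection in $\partial H_j$, and that linear map exchanges $p_j-N_j$ and $z-N_j$.
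\end{proof}

Our substitute for strict descent is

\begin{proposition}\label{P2.3}
Let $j\ne k$ and $z\in U_j\cap U_k\cap\fre^\inte$, and suppose that $g_j(z)=g_k(z)=t<\infty$. Then $\nabla g_j(z)\ne\nabla g_k(z)$. Moreover:

\textup{(a)} If $p_j\ne p_k$, then $N_j\in H_k^\inte$ and $N_k\in H_j^\inte$, and the two gradients are not aligned.

\textup{(b)} If $p_j=p_k$, then at every $w\ne z$ near $z$ with $g_j(w)=g_k(w)$, the common value is larger than $t$.
\end{proposition}

\begin{proof}
(a) We have $G(p_k)=G(p_j)$, so Lemma \ref{L2.1} gives $|p_k-N_j|>|p_j-N_j|=|z-N_j|$. This says that $N_j\in H_k^\inte$, and by symmetry, $N_k\in H_j^\inte$. If $N_j$ and $N_k$ were on the same ray from $z$, each would be strictly closer to $z$ than the other.

(b) Let $M$ be a M\"obius map taking $z$ to $0$ and $p_j$ to $\infty$. It takes $\Gamma_j$ and $\Gamma_k$ to distinct circles centered at $0$. So in the coordinate $\zeta=\xi+i\eta=M(w)$,
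\[
 g_j=F(s_j\zeta),\qquad g_k=F(s_k\zeta),\qquad F(\zeta)=G\bigl(M^{-1}(1/\bar\zeta)\bigr),
\]
with distinct $s_j,s_k>0$. As $\nabla F(0)\ne0$, the gradients differ.

The circle about $N_j$ through $p_j$ and $z$ is mapped to a line through $0$, which we may take to be the real axis. By \eqref{2.3}, there are $A\neq0$ and $\beta>0$ with
\[
 F(\zeta)=t+A\eta-\beta\xi^2+O\bigl(|\xi\eta|+\eta^2+|\xi|^3\bigr).
\]
Thus $g_j=g_k$ forces $A\eta=(s_j+s_k)\beta\xi^2+O(|\xi|^3)$, and then $g_j=t+s_js_k\beta\xi^2+O(|\xi|^3)$.
\end{proof}

We also need to know that $U_j$ is not too small.

\begin{lemma}\label{L2.4}
Let $b$ be a point of a side carried by $\Gamma_j$, possibly an endpoint.

\textup{(a)} If $\fre\subset D_j$ near $b$, then $U_j$ contains a neighborhood of $b$ in $\fre$.

\textup{(b)} If $\Gamma_j$ is a circle, every point of $\fre$ on the segment $[c_j,b]$ lies in $U_j$.
\end{lemma}

\begin{proof}
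We may suppose that $\Gamma_j$ is a circle and $c_j=0$.

(a) Let $V$ be an open disk about $b$ with $\fre\cap V\subset D_j$. For $x\in\fre\cap V$, we have $\varphi_j(z,x)\ge0$ for all $z$. If $x\in\fre\setminus V$, the segment from $b$ to $x$ starts out in $D_j$, so $\varphi_j(b,x)=2b\cdot(b-x)>0$. By compactness, $\varphi_j(z,\cdot)>0$ on $\fre\setminus V$ for $z$ near $b$.

(b) The tangent to $\Gamma_j$ at $b$ supports $\fre$. So for $z\in[0,b]$ and $x\in\fre$, we have $z\cdot x\le R_j|z|$ and $\varphi_j(z,x)\ge(R_j-|z|)^2$.
\end{proof}

\begin{example}\label{E2.5}
Let $\fre$ be the stadium of all points within distance $1$ of $[-L,0]$, and let $\Gamma_1$ be the unit circle. The left half of $\Gamma_1$ runs through $\fre^\inte$, and $g_1$ vanishes on it. Here
\[
 U_1=\bigl\{z\in\fre\st(1-|z|)^2\ge2L\max(-\Re z,0)\bigr\}.
\]

Next, let $\fre$ be a square with slightly rounded corners. Let $\Gamma_k$ be one of the corner circles and $\Gamma_j$ the line of a side that does not touch it. There is a point, $z$, inside $\Gamma_k$ with $\sigma_j(z)=\sigma_k(z)$, and it lies in $U_k$ because the bisector is $\Gamma_j$. At $z$, the functions $g_j$ and $g_k$ agree and their gradients are aligned. So case (b) of Proposition \ref{P2.3} occurs, and strict descent fails even on $U_j\cap U_k$.\qed
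\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Junctions}\label{s3}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We next carry out the continuation in a thin collar along $\partial\fre$. We reverse the sign inside $\fre$, so we are looking for a positive superharmonic function.

\begin{proposition}\label{P3.1}
There is a continuous function, $g_*$, on a neighborhood, $V$, of $\partial\fre$ in $\fre$, vanishing on $\partial\fre$, and there are disjoint Jordan arcs, $A_v$, one starting at each junction $v$ and otherwise lying in $\fre^\inte$, so that:

\textup{(a)} Each $z\in V$ off these arcs has a neighborhood in $\fre$ that lies in some $U_j$ and on which $g_*=g_j$. If $z\in\partial\fre$, then $\Gamma_j$ carries the side through $z$.

\textup{(b)} If $z\in V\cap A_v$ and $z\ne v$, and $\Gamma_j,\Gamma_k$ carry the sides at $v$, then $z\in U_j\cap U_k$ and $g_j(z)=g_k(z)$, the gradients $\nabla g_j(z)$ and $\nabla g_k(z)$ are not aligned, and $g_*=\min(g_j,g_k)$ near $z$.
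\end{proposition}

\begin{proof}
Near a point of a side in $\Gamma_j$ that is not a junction, $\fre$ coincides with $D_j$. There we put $g_*=g_j$ and use Lemma \ref{L2.4}(a).

Now let $v$ be a junction. Either $\Gamma_j$ and $\Gamma_k$ cross at $v$, and $\fre=D_j\cap D_k$ near $v$ with an angle $\theta\in(0,\pi)$, or they are tangent, and we number them so that $D_k\subset D_j$. In both cases, $U_j$ contains a neighborhood of $v$ in $\fre$.

For $b\ne v$ close to $v$ on the side in $\Gamma_k$, let $\gamma_b$ be the circle through $b$ that is orthogonal to both $\Gamma_j$ and $\Gamma_k$. It shrinks to $v$ as $b\to v$. In the crossing case, it meets the side in $\Gamma_j$ at a point $a$. In the tangent case, it passes through $v$ and we put $a=v$. The points $a$ and $b$ divide $\gamma_b$ into an open arc $I_b\subset\fre^\inte$ and a second open arc, $O_b$. All this is visible in a suitable M\"obius or anti-M\"obius coordinate, $\zeta$:
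\begin{itemize}
\item In the crossing case, $v$ is at $0$ and $D_j\cap D_k=\{0\le\arg\zeta\le\theta\}$, with $\Gamma_j$ the real line. The $\gamma_b$ are circles about $0$. The maps $\sigma_j$ and $\sigma_k$ send the argument $\phi$ to $2\pi-\phi$ and $2\theta-\phi$.
\item In the tangent case, $v$ is at $\infty$, $D_j=\{\Im\zeta\le0\}$ and $D_k=\{\Im\zeta\le-1\}$. The $\gamma_b$ are vertical lines, and $I_b$ is the part with $\Im\zeta<-1$. The maps $\sigma_j$ and $\sigma_k$ send the imaginary part $y$ to $-y$ and $-2-y$.
\end{itemize}
In both cases, as $z$ runs along $I_b$ from $a$ to $b$, the points $\sigma_j(z)$ and $\sigma_k(z)$ run along $O_b$ in the direction from $a$ to $b$, with $\sigma_k(z)$ strictly ahead. The first starts at $a$ and the second ends at $b$.

We also have $I_b\subset U_k$. In the crossing case, this is Lemma \ref{L2.4}(a). In the tangent case, it follows from Lemma \ref{L2.4}(b), since $\gamma_b$ is tangent to the radii $[c_k,v]$ and $[c_k,b]$ and lies between them.

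We claim that $G$ has exactly one critical point along $O_b$. Let $N$ be the center of $\gamma_b$. The tangent to $\Gamma_j$ at $a$ and the tangent to $\Gamma_k$ at $b$ support $\fre$ and, by orthogonality, pass through $N$. So $\fre$ lies in a closed convex angle, $W$, with vertex $N$ and with $W\cap\gamma_b=\ol{I_b}$. Let $p\in O_b$ be a critical point. By \eqref{2.2}, $m(p)$ is on the line through $p$ and $N$. Since $m(p)\in W^\inte$ and $p\notin W$, the point $N$ lies strictly between them. By Lemma \ref{L2.1}, $p$ is then the only maximum point of $G$ on $\gamma_b$. As $G>0$ on $O_b$ and $G(a)=G(b)=0$, the claim follows. The derivative of $G$ along $O_b$ is positive before this point and negative after it.

Consider $g_j-g_k$ on $I_b$. It is positive near $b$, where $g_k\to0$. It is negative near $a$. In the crossing case, this is because $g_j\to0$, and in the tangent case, because both reflected points come before the maximum. At any zero, the maximum lies strictly between $\sigma_j(z)$ and $\sigma_k(z)$, so along $I_b$ the derivative of $g_j$ is positive and that of $g_k$ is negative. Hence there is exactly one zero, $z_b$. It depends analytically on $b$, and the gradients at $z_b$ are not aligned.

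Let $A_v$ consist of $v$ and the points $z_b$. In a small neighborhood of $v$ in $\fre$, put $g_*=g_k$ on the subarcs of $\ol{I_b}$ from $z_b$ to $b$, and $g_*=g_j$ at all other points. Then (a) and (b) hold there. Our local definitions agree near common points of $\partial\fre$, so they fit together on a sufficiently small $V$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Sectors}\label{s4}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section, we study the local structure of a partly finished continuation. Call a continuous function $g\colon\fre\to[0,\infty)$, with \emph{height} $T=\max g$, \emph{admissible} if

\begin{enumerate}
\item[(i)] $g=g_*$ near $\partial\fre$, and $g$ is superharmonic on $\fre^\inte$;
\item[(ii)] for each $z\in\fre^\inte$ with $g(z)<T$, there is a $j$ with $z\in U_j$ and $g(z)=g_j(z)$.
\end{enumerate}

By the minimum principle, $g>0$ on $\fre^\inte$. The interior of $\{g=T\}$ will be called the \emph{plateau}. It is the part of $\fre$ that has not yet been reached. It is convenient to put $g_0\equiv T$ and $U_0=\fre$.

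Fix an admissible $g$ and $z\in\fre^\inte$. Let $J$ be the set of $j\ge0$ with $z\in U_j$ and $g_j(z)=g(z)$, and put
\begin{equation}\label{4.1}
 a_j=-\nabla g_j(z),\qquad j\in J.
\end{equation}
By Proposition \ref{P2.3}, these vectors are distinct, and $a_j=0$ only for $j=0$. Since the $U_j$ are closed, every $w$ near $z$ has $w\in U_j$ and $g(w)=g_j(w)$ for some $j\in J$.

For distinct $j,k\in J$, the set $\{g_j=g_k\}$ is a regular analytic curve through $z$ (this is the simplest case of \cite[Proposition 2.2]{CSZ}). Two such curves either coincide near $z$ or meet there only at $z$. So they cut a small disk about $z$ into finitely many curvilinear sectors. On each of these the $g_j$ are pairwise different, so $g$ equals a single $g_j$ there, and the closure of the sector lies in $U_j$. We call $j$ its \emph{label}.

Now erase the arcs that have the same label on both sides. The remaining arcs are the \emph{edges} at $z$, and the regions between them are the \emph{sectors} at $z$. If no arc remains, the whole disk is one sector. Each edge leaves $z$ in a unit direction, and the \emph{opening} of a sector is the angle between the directions of its two edges. It may be zero. On a sector with nonzero label, $g<T$, since $g_j$ has no critical points.

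Suppose that going counterclockwise, we cross an edge with direction $\tau$ from label $j$ to label $k$. Near a point of that edge, $g$ is either $\min(g_j,g_k)$ or $\max(g_j,g_k)$, and only the former is superharmonic. Therefore
\begin{equation}\label{4.2}
 a_k-a_j=\lambda i\tau\quad\text{for some }\lambda>0.
\end{equation}
(See \cite{BB} for a general study of piecewise harmonic subharmonic functions.)

The heart of the paper is part (b) of

\begin{proposition}\label{P4.1}
Let $g$ be admissible and $g(z)=T$.

\textup{(a)} If an edge at $z$ separates nonzero labels $j$ and $k$, then $N_j\in H_k^\inte$, $N_k\in H_j^\inte$, and $a_j,a_k$ are not aligned.

\textup{(b)} If $j\ne0$ labels a sector at $z$, then $z$ is an interior point of $U_j$.

\textup{(c)} Suppose that there are edges at $z$ and that $\Sigma$ is a sector with label $0$. Then one of the following holds.
\begin{enumerate}
\item[(1)] There is only one other sector, with some label $j$, and $\Sigma=\{g_j>T\}$ near $z$.
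\item[(2)] The opening of $\Sigma$ is less than $\pi$. Its two neighbors have labels $j\ne k$, with $a_j,a_k$ not aligned. Apart from $z$, we have $g_j>T$ on $\Sigma$ and on the edge it shares with $k$, and similarly with $j$ and $k$ exchanged.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Along the edge, $g_j=g_k=g\le T$. This excludes case (b) of Proposition \ref{P2.3}, so case (a) holds.

(b) We may suppose that $\Gamma_j$ is a circle and that $z=0$. If the claim fails, then by compactness there is $x\in\fre$ with $\varphi_j(0,x)=0$, that is, $x\in\partial H_j$. The closure of the given sector lies in $U_j$, so its points $w$ obey $|w-x|\ge|x|$ by \eqref{2.5}. Hence
\begin{equation}\label{4.3}
 x\cdot\tau\le0
\end{equation}
whenever $\tau$ is the direction of one of its edges or points into it. The sector does have edges, since $g_j\le T=g_j(0)$ on it.

Both $x$ and $N_j$ are on the line $\partial H_j$, which misses $0$. By mirror symmetry, we may suppose that
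\begin{equation}\label{4.4}
 \arg N_j\le\arg x<\arg N_j+\pi.
\end{equation}
Consider the edge at the counterclockwise end of the sector, and let $k$ be the next label. Rotate so that this edge has direction $\tau=1$. By \eqref{4.2},
\[
 a_j=h+i\alpha,\qquad a_k=h+i(\alpha+\lambda),\qquad\lambda>0,
\]
and $h\ge0$ because $g_j\le T$ along the edge.

Suppose that $h>0$. Then $k\ne0$. By Lemma \ref{L2.2}, \eqref{4.3} and \eqref{4.4},
\[
 -\tfrac\pi2<\arg N_j<\arg N_k<\tfrac\pi2\le\arg x<\arg N_j+\pi.
\]
So the open segment from $N_j$ to $x$ contains a point $sN_k$ with $s>0$. Now $N_j\in H_k^\inte$ by (a), and $x\in\fre\subset H_k$ because $0\in U_k$. Thus $sN_k\in H_k^\inte$, and as $N_k\in\partial H_k$, we get $s<1$. On the other hand, $sN_k\in\partial H_j$ while $N_k\in H_j^\inte$, so $s>1$. This is a contradiction.

Hence $h=0$. If $\alpha>0$, then $a_j$ and $a_k$ are aligned, contrary to (a). So $\alpha<0$ and $N_j$ points along $-i\tau$. Then \eqref{4.3} and \eqref{4.4} force $x=N_j$.

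Since $x=N_j$, the mirror image of this argument applies to the edge at the clockwise end. If $\tau'$ is its direction, we find that $N_j$ points along $i\tau'$. So the sector has opening $\pi$ and $x$ points into it, contradicting \eqref{4.3}.

(c) Adding \eqref{4.2} over all edges gives $\sum_\ell\lambda_\ell\tau_\ell=0$ with all $\lambda_\ell>0$. So the directions $\tau_\ell$ do not lie in an open half-plane, and no opening exceeds $\pi$.

If $\Sigma$ has opening $\pi$, the same relation shows that all directions are $\pm\tau$, where $\tau$ belongs to the counterclockwise end of $\Sigma$. Going counterclockwise from $\Sigma$, we meet first the edges with direction $\tau$ and then those with direction $-\tau$. By \eqref{4.2}, the vector $a_j$ moves out from $0$ along the ray through $i\tau$ and then back to $0$. So the vectors of all the other sectors are aligned and, by (a), there is only one such sector. This is (1).

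Otherwise, let $\tau_1,\tau_2$ be the directions at the clockwise and counterclockwise ends of $\Sigma$, and let $j,k$ be the labels beyond them. By \eqref{4.2}, $a_j$ points along $-i\tau_1$ and $a_k$ along $i\tau_2$. As $\tau_2\ne-\tau_1$, these are not aligned, and in particular $j\ne k$. The first edge is half of the curve $\{g_j=T\}$, and $g_j>T$ just inside it. The other half has direction $-\tau_1$, so near $z$ it meets $\ol\Sigma$ only at $z$. This gives (2).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Removing the Plateau}\label{s5}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now raise the height until the plateau disappears. For admissible $g$, define
\begin{equation}\label{5.1}
 u_g=\begin{cases}G&\text{on }\bbC\setminus\fre,\\-g&\text{on }\fre.\end{cases}
\end{equation}
By the reflection principle, $u_g$ is harmonic near every point of $\partial\fre$ other than the junctions. Isolated points are removable for continuous subharmonic functions, so $u_g$ is subharmonic on $\bbC$. Since $u_g=G$ off $\fre$, the Riesz measure $\nu_g=(2\pi)^{-1}\Delta u_g$ is a probability measure on $\fre$ and
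\begin{equation}\label{5.2}
 u_g(z)=\int\log|z-x|\,d\nu_g(x)-\log C(\fre),\qquad z\in\bbC.
\end{equation}
In particular, $\nu_g$ obeys \eqref{1.2}. It has no atoms since $u_g$ is finite. On an edge between labels $j$ and $k$, its density with respect to arc length is
\begin{equation}\label{5.3}
 (2\pi)^{-1}|\nabla g_j-\nabla g_k|>0.
\end{equation}

\begin{lemma}\label{L5.1}
The heights of admissible functions are bounded.
\end{lemma}

\begin{proof}
If $\Gamma_j$ is a line, $g_j$ is bounded on $\fre$. If it is a circle and $t$ is large, $\{g_j=t\}$ is a Jordan curve around $c_j$ whose points are at distance $(1+o(1))R_j^2e^{-t}/C(\fre)$ from $c_j$. Distinct circles differ in center or radius. So we can fix $t$ larger than the bounds for the lines and so large that these curves are pairwise disjoint.

Suppose that $g$ is admissible with height $T>t$. By (ii), $g$ takes the value $t$ at a point of one of these curves, say $\gamma=\{g_j=t\}$. At any point of $\gamma$ where $g=t$, the only possible label is $j$, so $g=g_j$ nearby. By connectedness, $\gamma\subset\fre^\inte$ and $g=g_j$ near all of $\gamma$. Since $g_j+\log|z-c_j|$ is harmonic on and inside $\gamma$, the flux of $u_g$ through $\gamma$ is $2\pi$. So all of $\nu_g$ lies inside $\gamma$. But by \eqref{5.3}, $\nu_g$ charges each $A_v$ arbitrarily near $v$, a contradiction.
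\end{proof}

To keep the support of $\nu_g$ from separating the plane, we need one more condition. Call an admissible $g$ \emph{descending} if, at each $z\in\fre^\inte$ with $g(z)<T$, every sector contains points arbitrarily near $z$ where $g<g(z)$.

This condition holds at $z$ if $g=g_j$ near $z$. It also holds if $g=\min(g_j,g_k)$ near $z$, where $g_j(z)=g_k(z)$ and the two gradients are not aligned. For then there is a vector $\xi$ with $\nabla g_j(z)\cdot\xi<0\le\nabla g_k(z)\cdot\xi$, and similarly with $j$ and $k$ exchanged.

It follows from Proposition \ref{P3.1} that descending functions exist. Choose a neighborhood, $V'$, of $\partial\fre$ in $\fre$ with $\ol{V'}\subset V$ and $\ol{V'}\neq\fre$, and choose $T>0$ smaller than the minimum of $g_*$ on the relative boundary of $V'$. Then take $\min(g_*,T)$ on $V'$ and $T$ on the rest of $\fre$.

\begin{lemma}\label{L5.2}
If $g$ is descending with height $T$ and nonempty plateau, there is a descending $g'$ of larger height with $g=\min(g',T)$.
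\end{lemma}

\begin{proof}
Let $\Omega$ be the plateau. Near $z\in\partial\Omega$, it is the union of the sectors with label $0$, and Proposition \ref{P4.1}(c) applies to each of them. Define $\tilde g$ near $z$ as follows. Outside these sectors, $\tilde g=g$. On a sector of type (1), $\tilde g=g_j$. On a sector of type (2), $\tilde g=\min(g_j,g_k)$.

Every point of $\partial\Omega$ that is near $z$, but different from it, lies on an edge between $0$ and some label $j$. Such a point is of type (1), and by Proposition \ref{P4.1}(c), the function just defined equals $g_j$ in a full neighborhood of it. So there are only finitely many points of type (2), and the local definitions fit together. They give a continuous $\tilde g$ on a neighborhood, $V_1$, of $\partial\Omega$, with $\tilde g>T$ on $V_1\cap\Omega$.

By Proposition \ref{P4.1}(b) and (c), we may shrink $V_1$ so that the following hold on $V_1\cap\Omega$. Wherever we have used $g_j$, we are in $U_j$. Wherever we have used $\min(g_j,g_k)$, the two gradients are not aligned.

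Choose an open $V_2\supset\partial\Omega$ with $\ol{V_2}\subset V_1$ and $\Omega\not\subset\ol{V_2}$. Choose $T'>T$ smaller than the minimum of $\tilde g$ on the compact set $\Omega\cap\partial V_2$, and put
\[
 g'=\begin{cases}g&\text{on }\fre\setminus\Omega,\\ \min(\tilde g,T')&\text{on }\Omega\cap V_2,\\ T'&\text{on }\Omega\setminus V_2.\end{cases}
\]
This is continuous, has height $T'$, and obeys $g=\min(g',T)$.

On $\Omega$, $g'$ is locally a minimum of harmonic functions, and it is harmonic near points of type (1). The finitely many points of type (2) are removable, so (i) holds. Condition (ii) holds on $\Omega$ by the choice of $V_1$. It holds at a point outside $\Omega$ where $g=T$ because some sector of $g$ at that point has a nonzero label.

It remains to see that $g'$ is descending. Where $g<T$ nothing has changed, and on $\Omega$ we use the observation before the lemma. So let $z\notin\Omega$ with $g(z)=T$. A sector of type (1) merges with its neighbor. In a sector of type (2), $g_j-g_k$ has opposite signs on the two edges. As the opening is less than $\pi$, exactly one half of the curve $\{g_j=g_k\}$ lies in that sector. This half divides it into two parts, each of which merges with the adjacent sector of the same label. Thus every sector of $g'$ at $z$ contains a sector of $g$ with nonzero label, and there $g'=g<T$.
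\end{proof}

\begin{proof}[Proof of Theorem \ref{T1.1}]
Order the descending functions by declaring $g\preceq g'$ if $g=\min(g',\max g)$. By Lemma \ref{L5.1}, the heights along a chain have a finite supremum, $T$, and the chain converges uniformly to a function of height $T$. This limit is superharmonic. Near any point where it is less than $T$, it agrees with a member of the chain that is below its own height there. So the limit is descending and is an upper bound for the chain. By Zorn's lemma, there is a maximal $g$, and by Lemma \ref{L5.2}, its plateau is empty.

Let $\nu=\nu_g$. No sector has label $0$. Hence at \emph{every} $z\in\fre^\inte$, including those with $g(z)=T$, each sector contains points where $g<g(z)$.

Let $S$ consist of the junctions and those $z\in\fre^\inte$ at which there are edges. Near a junction $v$, the set $S$ is the arc $A_v$. Near one of its points in $\fre^\inte$, it is the union of the edges there. By compactness, $S$ is a finite graph, so it has empty interior. The function $u_g$ is harmonic off $S$ and \eqref{5.3} holds on the edges, so $S$ is the support of $\nu$.

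Suppose that $\bbC\setminus S$ has a bounded component, $W$. The points of $\partial\fre$ other than junctions belong to the unbounded component, so $W\subset\fre^\inte$. Let $z$ be a minimum point of $g$ on $\ol W$. If $z\in\fre^\inte$, then $W$ contains one of the sectors at $z$, and hence points where $g<g(z)$. This is impossible. If $z\in\partial\fre$, then near $z$ the set $S$ is empty or is a Jordan arc ending at $z$. By the Schoenflies theorem, $z$ has a neighborhood whose intersection with $\bbC\setminus S$ is connected. That intersection meets both $W$ and $\bbC\setminus\fre$, which is again impossible. So $\bbC\setminus S$ is connected and $\nu$ is an electrostatic skeleton.

In particular, $S$ has no cycles. A point of $S\cap\fre^\inte$ has at least two edges, so the leaves of $S$ are the $n$ junctions. If a point has exactly two edges, they are the two halves of one analytic curve $\{g_j=g_k\}$, and the density \eqref{5.3} is analytic across it. Finally, a forest with $n$ leaves whose other vertices have degree at least three has at most $2n-3$ edges.
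\end{proof}

\begin{proof}[Proof of Corollary \ref{C1.2}]
Choose the zeros of $P_d$ on $S$ so that their normalized counting measures converge weakly to $\nu$. Let $|P_d|$ attain its maximum over $\fre$ at $z_d$. Along any subsequence on which $z_d\to z$, the principle of descent \cite[Theorem I.6.8]{SaT} and \eqref{5.2} give
\[
 \limsup\tfrac1d\log|P_d(z_d)|\le u_g(z)+\log C(\fre)\le\log C(\fre).
\]
Conversely, $\norm{P}_\fre\ge C(\fre)^d$ for every monic $P$ of degree $d$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Is the Skeleton Unique?}\label{s6}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Saff's conjecture concerns existence, and that is all we have proved. Skeletons of general Jordan regions need not be unique, as \cite{ELR} deduces from an example of Zidarov.

For a convex circular polygon, a competing skeleton would have to be built from the same functions $g_j$. But Proposition \ref{P4.1}(b) confines $g_j$ to $U_j$ by following the level arcs inward from the boundary, and we have no argument that an arbitrary skeleton arises in this way. If some circle $\Gamma_j$ cuts through $\fre$, a competitor might conceivably use $g_j$ outside $U_j$, where Proposition \ref{P2.3} gives no information. It would be interesting to decide whether this can happen.

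\end{document}
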